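\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{S^{n-1}}
\newcommand{\Ko}{\mathcal K_o^n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\dv}{div}

\title[The spectral center and logarithmic inequalities]{The spectral center of convex bodies and the logarithmic Brunn--Minkowski inequality for the first eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
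We call the barycenter of the squared first Dirichlet eigenfunction the spectral center of a convex body. We prove the logarithmic Brunn--Minkowski inequality for the first Dirichlet eigenvalue of arbitrary convex bodies with spectral center at the origin, with equality only for dilates. The inequality was previously known for origin-symmetric bodies, and it is false if the spectral center is replaced by the centroid. We deduce it from an inequality for all bodies containing the origin in their interior, in which the Dirichlet energy is minimized under a barycenter constraint. For this constrained eigenvalue we solve the logarithmic Minkowski problem, and its $L_p$ version for every $p>0$: a solution exists exactly when the given measure is not concentrated on a closed hemisphere, and it is then unique. In particular, every convex body is determined up to translation by its cone eigenvalue measure with respect to the spectral center. The proof applies a volume inequality of Liu, Sun and Xiong to Brownian loops. The equality case is obtained by coupling two independent loops.
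\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Let $n\ge2$, and let $\Ko$ be the class of compact convex subsets of $\R^n$ that contain the origin in their interior. We denote by $h_K$ the support function of $K$ and by $B$ the Euclidean unit ball. The Wulff shape of a positive function $f\in C(\Sph)$ is
\[
[f]=\{x\in\R^n:\ \ip{x}{\theta}\le f(\theta)\text{ for all }\theta\in\Sph\}.
\]
For $K,L\in\Ko$ and $0\le t\le1$, the body $[h_K^{1-t}h_L^t]$ is the \emph{logarithmic combination} of $K$ and $L$. It is contained in $(1-t)K+tL$, and unlike the Minkowski combination, its shape depends on the position of the origin.

B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ12} conjectured that
\begin{equation}\label{eq:volume}
\bigl|[h_K^{1-t}h_L^t]\bigr|\ge |K|^{1-t}|L|^t
\end{equation}
for origin-symmetric bodies, and proved this in the plane. A proof in all dimensions was given in the preprint \cite{OAI}. For general bodies \eqref{eq:volume} can only hold with a suitable choice of origin. The conjecture that the centroid is such a choice, recorded in \cite{Boroczky}, was proved by Liu, Sun and Xiong \cite{LSX}.

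There is a parallel theory for the first Dirichlet eigenvalue $\lambda_1(K)$ of $-\Delta$ on $\intt K$. The Brunn--Minkowski inequality, which says that $\lambda_1^{-1/2}$ is concave under Minkowski addition, is due to Brascamp and Lieb \cite{BL}. Its equality case is due to Colesanti \cite{Colesanti}. Let $u_K>0$ be the first eigenfunction, normalized in $L^2$. The role of the surface area measure is played by \emph{Jerison's measure}, the image of $|\nabla u_K|^2\,d\mathcal H^{n-1}|_{\partial K}$ under the Gauss map, and the corresponding Minkowski problem was solved in \cite{Jerison}. The product of $h_K$ and Jerison's measure is the \emph{cone eigenvalue measure} of $K$.

In their study of a spectral version of Firey's model of worn stones, Crasta and Fragal\`a \cite{CF1,CF2} proposed the inequality
\begin{equation}\label{eq:main}
\lambda_1\bigl([h_K^{1-t}h_L^t]\bigr)\le\lambda_1(K)^{1-t}\lambda_1(L)^t
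\end{equation}
for origin-symmetric bodies. It is tied to the question whether a body is determined by its cone eigenvalue measure. Langharst and Ulivelli \cite{LU} constructed symmetric bodies with prescribed cone eigenvalue measure under a subspace concentration condition. Liu, Lu and Sun \cite{LLS} then settled the symmetric case. They proved \eqref{eq:main} with its equality case, and showed that every even measure not concentrated on a great subsphere is the cone eigenvalue measure of exactly one symmetric body.

To our knowledge, both \eqref{eq:main} and the uniqueness question have remained open for bodies without symmetry. The answer for volume does not carry over: as we show in section \ref{sec:centroid}, inequality \eqref{eq:main} fails for two triangles with centroid at the origin.

\subsection{Main results}

The appropriate origin is determined by the first eigenfunction.

\begin{definition}
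The \emph{spectral center} of a convex body $K\subset\R^n$ is the point
\[
c(K)=\int_K x\,u_K(x)^2\,dx\in\intt K .
\]
We say that $K$ is \emph{spectrally centered} if $c(K)=0$.
\end{definition}

Every convex body has exactly one spectrally centered translate, and origin-symmetric bodies are spectrally centered.

\begin{theorem}\label{thm:centered}
Let $K,L\subset\R^n$ be spectrally centered convex bodies and let $0<t<1$. Then \eqref{eq:main} holds. Equality holds if and only if $L=aK$ for some $a>0$.
\end{theorem}

The logarithmic combination of spectrally centered bodies need not be spectrally centered. It is therefore better to build the centering into the functional, as was done for volume in \cite{LSX}. For $K\in\Ko$ define the \emph{constrained eigenvalue}
\begin{equation}\label{eq:Lambda}
\Lambda(K)=\inf\Bigl\{\int_K|\nabla u|^2:\ u\in H^1_0(\intt K),\ \int_Ku^2=1,\ \int_Kx\,u^2\,dx=0\Bigr\}.
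\end{equation}
We have $\Lambda(K)\ge\lambda_1(K)$, with equality exactly when $K$ is spectrally centered. Theorem \ref{thm:centered} is thus a consequence of the following statement, which has no centering hypothesis.

\begin{theorem}\label{thm:Lambda}
For all $K,L\in\Ko$ and $0<t<1$,
\[
\Lambda\bigl([h_K^{1-t}h_L^t]\bigr)\le\Lambda(K)^{1-t}\Lambda(L)^t .
\]
Equality holds if and only if $L=aK$ for some $a>0$.
\end{theorem}

The infimum \eqref{eq:Lambda} has a unique positive minimizer $\psi_K$. It is the Dirichlet ground state in a uniform field: for a certain $\xi_K\in\R^n$,
\begin{equation}\label{eq:EL}
-\Delta\psi_K+\ip{\xi_K}{x}\psi_K=\Lambda(K)\psi_K\quad\text{in }\intt K ,
\end{equation}
see Lemma \ref{lem:dual}. Let $\mu_K$ be the image of $|\nabla\psi_K|^2\,d\mathcal H^{n-1}|_{\partial K}$ under the Gauss map. If $K$ is spectrally centered, then $\xi_K=0$, $\psi_K=u_K$, and $\mu_K$ is Jerison's measure. The Minkowski problems attached to $\Lambda$ have a complete solution, with no symmetry or regularity assumptions.

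\begin{theorem}\label{thm:minkowski}
Let $p\ge0$ and let $\sigma$ be a finite Borel measure on $\Sph$. There is a body $K\in\Ko$ with
\[
h_K^{1-p}\,\mu_K=\sigma
\]
if and only if $\sigma$ is not concentrated on a closed hemisphere. The body $K$ is unique. It is spectrally centered if and only if $\int\theta\,d\mu_K(\theta)=0$.
\end{theorem}

For the ordinary eigenvalue we obtain the following uniqueness theorem.

\begin{corollary}\label{cor:unique}
Two spectrally centered convex bodies with the same cone eigenvalue measure coincide. More generally, for each $p\ge0$, a spectrally centered body $K$ is determined by the product of $h_K^{1-p}$ and Jerison's measure.
\end{corollary}

Theorem \ref{thm:minkowski} contains the two Minkowski problems mentioned above. For $p=1$ and $\int\theta\,d\sigma=0$, the solution is spectrally centered and we recover Jerison's theorem, with uniqueness up to translation. For $p=0$ and even $\sigma$ we recover the result of \cite{LLS}, see Corollary \ref{cor:group}.

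Apart from classical facts, our proofs use one result, the volume inequality from the preprint \cite{LSX} that is stated below as Theorem \ref{thm:LSX}.

\section{The constrained eigenvalue, convexity and applications}

\subsection{The constrained eigenvalue}

For $\xi\in\R^n$ let $\lambda(K,\xi)$ be the lowest Dirichlet eigenvalue of $-\Delta+\ip{\xi}{x}$ on $\intt K$. It is simple, and we denote the positive normalized eigenfunction by $\psi_{K,\xi}$.

\begin{lemma}\label{lem:dual}
Let $K\in\Ko$ and $r=\min_{\Sph}h_K$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The function $\lambda(K,\cdot)$ has a unique maximum point $\xi_K$. It is the only $\xi$ for which $\int x\,\psi_{K,\xi}^2\,dx=0$. Moreover $\Lambda(K)=\lambda(K,\xi_K)$, and the minimizers in \eqref{eq:Lambda} are $\pm\psi_K$, where $\psi_K=\psi_{K,\xi_K}$.
\item The conditions $\Lambda(K)=\lambda_1(K)$, $\xi_K=0$ and $c(K)=0$ are equivalent.
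\item We have $\Lambda(K)\ge1/(4r^2)$ and $|\xi_K|\le8\lambda_1(B)/r^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
A function admissible in \eqref{eq:Lambda} has zero potential energy, so $\lambda(K,\xi)\le\Lambda(K)$ for all $\xi$. For $\xi\ne0$, test with the first eigenfunction of the ball of radius $r/2$ centered at $-r\xi/(2|\xi|)$. This gives
\[
\lambda(K,\xi)\le\frac{4\lambda_1(B)}{r^2}-\frac{r|\xi|}2 .
\]
Hence $\lambda(K,\cdot)$ attains its maximum. The maximum is at least $\lambda_1(K)>0$, which gives the second bound in (c).

Since the eigenvalue is simple, $\lambda(K,\cdot)$ is differentiable with gradient $\int x\,\psi_{K,\xi}^2\,dx$. This integral therefore vanishes at a maximum point. Now let $\xi$ be any point at which it vanishes. Then $\psi_{K,\xi}$ is admissible in \eqref{eq:Lambda}, so $\Lambda(K)\le\lambda(K,\xi)\le\Lambda(K)$. It follows that every minimizer in \eqref{eq:Lambda} is a ground state of $-\Delta+\ip{\xi}{x}$, and so equals $\pm\psi_{K,\xi}$. Thus $\psi_{K,\xi}$ does not depend on which such $\xi$ we take, and the eigenvalue equation determines $\xi$. This proves (a), and (b) follows.

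Finally, choose $\theta\in\Sph$ with $h_K(\theta)=r$, and put $y=r-\ip{x}{\theta}$. Then $y>0$ on $\intt K$ and $\int y\psi_K^2=r$. Hardy's inequality in a half-space and Jensen's inequality give
\[
\Lambda(K)=\int|\nabla\psi_K|^2\ge\frac14\int\frac{\psi_K^2}{y^2}\ge\frac1{4r^2}.\qedhere
\]
\end{proof}

Clearly $\Lambda$ is non-increasing under inclusion. For $a>0$, a change of variables gives
\begin{equation}\label{eq:scaling}
\lambda(aK,\xi)=a^{-2}\lambda(K,a^3\xi),\qquad \Lambda(aK)=a^{-2}\Lambda(K),\qquad \xi_{aK}=a^{-3}\xi_K .
\end{equation}

\subsection{The convexity theorem}

For $g\in C(\Sph)$ put
\[
\Phi(g)=\log\Lambda([e^g]).
\]
By monotonicity and \eqref{eq:scaling}, we have $|\Phi(g)-\Phi(g')|\le2\|g-g'\|_\infty$. In particular, $\Lambda$ is continuous on $\Ko$ in the Hausdorff metric. We will prove Theorem \ref{thm:Lambda} in the following form.

\begin{theorem}\label{thm:convex}
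The functional $\Phi$ is convex on $C(\Sph)$. If $K,L\in\Ko$ and the function
\begin{equation}\label{eq:phi}
\varphi(t)=\Phi\bigl((1-t)\log h_K+t\log h_L\bigr)
\end{equation}
is affine on $[0,1]$, then $L=aK$ for some $a>0$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:Lambda} and \ref{thm:centered}]
The inequality in Theorem \ref{thm:Lambda} is $\varphi(t)\le(1-t)\varphi(0)+t\varphi(1)$. If a convex function meets its chord at an interior point, it is affine, so equality forces $L=aK$. The converse follows from \eqref{eq:scaling}. If $K$ and $L$ are spectrally centered, then Lemma \ref{lem:dual}(b) gives
\[
\lambda_1([h_K^{1-t}h_L^t])\le\Lambda([h_K^{1-t}h_L^t])\le\lambda_1(K)^{1-t}\lambda_1(L)^t .
\]
Equality throughout forces $L=aK$, and dilates clearly give equality.
\end{proof}

Theorem \ref{thm:convex} is proved in section \ref{sec:proofs}. As in \cite{BL,LLS}, we approximate a heat trace by a log-concave integral over $K^m$, the set of discretized loops in $K$. To apply the volume inequality of \cite{LSX} we must know the barycenter of this measure. Faifman and Polterovich \cite{FP} proved that the mean of a Brownian path confined to $K$ is nearly constant in time away from its endpoints, and used this in place of central symmetry to study $\lambda_1$ under linear deformations. For loops the mean is exactly constant, and for long loops it is close to the barycenter of the squared ground state. This is how the spectral center enters.

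The main difficulty is the equality case. The inequality is obtained after several limits, so the equality cases for volume give no information. We perturb the measure on loops in $L$ by a small observable. Such a perturbation moves the barycenter at first order, and this would mask the effect we want to detect. We therefore take two independent loops and perturb by the product of two copies of a mean-zero observable. The barycenter then moves only at second order, while the inequality gains a square at first order. In the case of equality this square must vanish, which determines the ground states.

\subsection{Comparison to the classical inequality}

\begin{corollary}\label{cor:Lp}
Let $K,L\in\Ko$, $p>0$ and $0<t<1$, and put $Q=[((1-t)h_K^p+th_L^p)^{1/p}]$. Then
\[
\Lambda(Q)^{-p/2}\ge(1-t)\Lambda(K)^{-p/2}+t\Lambda(L)^{-p/2},
\]
with equality only if $K$ and $L$ are dilates. If $K$ and $L$ are spectrally centered, the same holds with $\lambda_1$ in place of $\Lambda$.
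\end{corollary}

\begin{proof}
Let $A$ denote the right hand side, and put $s=t\Lambda(L)^{-p/2}/A$. The bodies $K'=\Lambda(K)^{1/2}K$ and $L'=\Lambda(L)^{1/2}L$ have $\Lambda=1$. By the arithmetic--geometric mean inequality,
\[
Q=A^{1/p}\bigl[((1-s)h_{K'}^p+sh_{L'}^p)^{1/p}\bigr]\supset A^{1/p}[h_{K'}^{1-s}h_{L'}^s].
\]
Now apply Theorem \ref{thm:Lambda}. For the last assertion use $\lambda_1(Q)\le\Lambda(Q)$.
\end{proof}

Since $\lambda_1$ is translation invariant, the case $p=1$ is the inequality of Brascamp and Lieb for arbitrary convex bodies, together with Colesanti's equality case.

\subsection{Comparison with the centroid}\label{sec:centroid}

\begin{proposition}\label{prop:centroid}
For every $n\ge2$ there are convex bodies $K,L\subset\R^n$ with centroid at the origin for which \eqref{eq:main} fails at $t=1/2$.
\end{proposition}

\begin{proof}
Let $n=2$ and $w=1/100$. Let $K$ be the triangle with vertices $(-1,\pm w/2)$ and $(2,0)$, and let $L=-K$. Both have centroid $0$. At each of the four vectors $(\pm w/6,\pm1)$, one of $h_K,h_L$ equals $w/3$ and the other equals $2w/3$. Hence $M=[\sqrt{h_Kh_L}]$ lies in the strip $|x_2|\le\sqrt2\,w/3$, and
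\[
\lambda_1(M)\ge\frac98\cdot\frac{\pi^2}{w^2}.
\]
On the other hand, $K$ contains a rectangle with sides $3/20$ and $19w/20$. Therefore
\[
\lambda_1(L)=\lambda_1(K)\le\Bigl(\frac{400}{361}+\frac{400w^2}9\Bigr)\frac{\pi^2}{w^2}<1.113\,\frac{\pi^2}{w^2}<\lambda_1(M).
\]
For $n>2$, take the products of $K$ and $L$ with the cube $[-1,1]^{n-2}$. Their logarithmic midpoint is contained in the product of $M$ with this cube, and $\lambda_1$ is additive under products.
\end{proof}

\section{The convexity theorem -- proofs}\label{sec:proofs}

\subsection{Preliminaries}

\subsubsection{The volume inequality}

For $A\in\mathcal K_o^d$ put
\[
\Psi(A)=\min_{\zeta\in\R^d}\int_Ae^{-\ip{\zeta}{x}}\,dx .
\]

\begin{theorem}[Liu--Sun--Xiong \cite{LSX}]\label{thm:LSX}
Let $d\ge2$ and $A_0,A_1\in\mathcal K_o^d$. Then
\[
\Psi\bigl([\sqrt{h_{A_0}h_{A_1}}]\bigr)\ge\sqrt{\Psi(A_0)\Psi(A_1)}.
\]
\end{theorem}

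This is the midpoint case of the concavity of $g\mapsto\log\Psi([e^g])$ proved in \cite{LSX}. It is also the limit $p\to0$ of \cite[Theorem 1.4]{LSX}.

\subsubsection{A version with three weights}

The next lemma combines Theorem \ref{thm:LSX} with the hypothesis of the Pr\'ekopa--Leindler inequality. For a single even weight, the passage from volume to log-concave measures is due to Saroglou \cite{Saroglou}. We use the standard representation of a log-concave density as a limit of marginals of convex bodies.

\begin{lemma}\label{lem:weights}
Let $A_0,A_1\subset\R^d$ be convex bodies. Let $V_0,V_1:\R^d\to\R$ be convex and $V:\R^d\to\R$ continuous, with
\begin{equation}\label{eq:PL}
V\Bigl(\frac{x+y}2\Bigr)\le\frac{V_0(x)+V_1(y)}2\qquad\text{for all }x,y\in\R^d .
\end{equation}
Let $\zeta_0,\zeta_1\in\R^d$, and let $b_i$ be the barycenter of the measure $e^{-V_i(x)-\ip{\zeta_i}{x}}dx$ on $A_i$. Put
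\[
A=\bigl[\sqrt{h_{A_0-b_0}\,h_{A_1-b_1}}\bigr],\qquad b=\frac{b_0+b_1}2 .
\]
Then for every $\zeta\in\R^d$,
\[
\int_{A+b}e^{-V(x)-\ip{\zeta}{x-b}}\,dx\ge\prod_{i=0}^1\Bigl(\int_{A_i}e^{-V_i(x)-\ip{\zeta_i}{x-b_i}}\,dx\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Condition \eqref{eq:PL} is preserved if $V_i$ and $V$ are replaced by $V_i(\cdot+b_i)$ and $V(\cdot+b)$. We may thus assume $b_0=b_1=0$, so that $0\in\intt A_i$. For an integer $N$ with $N>\max_{A_i}|V_i|$ for both $i$, define
\[
\widetilde A_i=\{(x,y)\in A_i\times\R^N:\ |y|\le1-V_i(x)/N\}\in\mathcal K_o^{d+N},
\]
and let $\widetilde A$ be the logarithmic midpoint of $\widetilde A_0$ and $\widetilde A_1$.

Let $(x,y)\in\widetilde A$. Since $h_{\widetilde A_i}(\theta,0)=h_{A_i}(\theta)$, we have $x\in A$. Since $\widetilde A\subset\frac12(\widetilde A_0+\widetilde A_1)$, condition \eqref{eq:PL} gives $|y|\le1-V(x)/N$. Writing $v_N$ for the volume of the unit ball of $\R^N$, we get
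\[
\Psi(\widetilde A)\le v_N\int_A\Bigl(1-\frac VN\Bigr)_+^Ne^{-\ip{\zeta}{x}}\,dx\le v_N\int_Ae^{-V-\ip{\zeta}{x}}\,dx .
\]

By Jensen's inequality on the balls in $\R^N$, a linear term in $y$ can only increase the integral defining $\Psi(\widetilde A_i)$. Also $(1-V_i/N)^Ne^{V_i}\to1$ uniformly on $A_i$. Hence
\[
\lim_{N\to\infty}\frac{\Psi(\widetilde A_i)}{v_N}=\min_{\zeta'\in\R^d}\int_{A_i}e^{-V_i-\ip{\zeta'}{x}}\,dx .
\]
The integral on the right is convex in $\zeta'$, and its gradient vanishes at $\zeta'=\zeta_i$ because $b_i=0$. So the minimum is attained at $\zeta_i$. Apply Theorem \ref{thm:LSX} to $\widetilde A_0,\widetilde A_1$ and let $N\to\infty$.
\end{proof}

\subsection{Brownian loops}

Fix $T>0$. From now on $m=3\cdot2^k$, and $\lim_m$ denotes the limit as $k\to\infty$. A \emph{loop} is a point $x=(x_j)_{j\in\mathbb Z/m\mathbb Z}$ of $(\R^n)^m$. Put
\[
W(x)=\frac m{4T}\sum_j|x_{j+1}-x_j|^2,\qquad \bar x=\frac1m\sum_jx_j .
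\]
For $Q\in\Ko$ define
\[
Z_m(Q,T)=\Bigl(\frac m{4\pi T}\Bigr)^{nm/2}\int_{Q^m}e^{-W(x)-T\ip{\xi_Q}{\bar x}}\,dx .
\]
Let $\E_{Q,T}$ be the expectation with respect to the probability measure on $Q^m$ with density proportional to this integrand. We suppress its dependence on $m$. By \eqref{eq:scaling}, for $\kappa>0$ and every bounded function $F$,
\begin{equation}\label{eq:loopscaling}
Z_m(\kappa Q,T)=Z_m(Q,T/\kappa^2),\qquad \E_{\kappa Q,T}F(x)=\E_{Q,T/\kappa^2}F(\kappa x).
\end{equation}

\begin{lemma}\label{lem:loops}
Let $Q\in\Ko$. There are $C,\gamma>0$ such that the following hold for all $T\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bigl|\lim_m\log Z_m(Q,T)+T\Lambda(Q)\bigr|\le Ce^{-\gamma T}$.
\item For every measurable function $u$ on $Q^3$ with $|u|\le1$,
\[
\Bigl|\lim_m\E_{Q,T}\,u(x_0,x_{m/3},x_{2m/3})-\int_{Q^3}u\cdot(\psi_Q^2\otimes\psi_Q^2\otimes\psi_Q^2)\Bigr|\le Ce^{-\gamma T}.
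\]
\item The vector $\E_{Q,T}\,x_j$ does not depend on $j$, and $|\lim_m\E_{Q,T}\,x_0|\le Ce^{-\gamma T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau=T/3$ and $h=T/m$. Integrate out all variables except $(x,y,z)=(x_0,x_{m/3},x_{2m/3})$. The result is $q_m(x,y)q_m(y,z)q_m(z,x)$, where
\[
q_m(x,y)=(4\pi\tau)^{-n/2}e^{-|x-y|^2/4\tau}\ \E\prod_{j=0}^{m/3-1}\mathbf 1_Q(\omega_{jh})\,e^{-h\ip{\xi_Q}{\omega_{jh}}},
\]
and $\omega$ is the Brownian bridge from $x$ to $y$ in time $\tau$ for the generator $\Delta$. The functions $q_m$ are bounded uniformly in $m$.

Let $x,y\in\intt Q$. The events that $\omega$ lies in $Q$ at the sampling times decrease to the event that $\omega$ stays in $Q$. Since $Q$ is convex, this differs by a null set from the event that $\omega$ stays in $\intt Q$. By the Feynman--Kac formula, $q_m(x,y)$ converges to the Dirichlet heat kernel $p_\tau(x,y)$ of $-\Delta+\ip{\xi_Q}{x}$; see \cite[Section 6]{BL} and \cite{Simon}. By dominated convergence, the triple product converges in $L^1(Q^3)$ to
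\[
P_T(x,y,z)=p_\tau(x,y)\,p_\tau(y,z)\,p_\tau(z,x).
\]

The lowest eigenvalue $\Lambda=\Lambda(Q)$ of this operator is simple. By the spectral expansion, $e^{\tau\Lambda}p_\tau-\psi_Q\otimes\psi_Q$ has norm at most $Ce^{-\gamma T}$ in $L^2(Q^2)$, for some $\gamma>0$ and all $T\ge1$. The Cauchy--Schwarz inequality gives
\[
\int_{Q^3}|a_1(x,y)\,a_2(y,z)\,a_3(z,x)|\le\|a_1\|_2\|a_2\|_2\|a_3\|_2
\]
for any $a_1,a_2,a_3\in L^2(Q^2)$, and therefore
\[
\bigl\|e^{T\Lambda}P_T-\psi_Q^2\otimes\psi_Q^2\otimes\psi_Q^2\bigr\|_{L^1(Q^3)}\le Ce^{-\gamma T}.
\]
Moreover $e^{T\Lambda}\int P_T\ge1$, since $\int P_T$ is the heat trace at time $T$. This proves (a) and (b).

The measure on loops is invariant under cyclic shifts of the index, which gives the first part of (c). The second part follows from (b) and $\int x\,\psi_Q^2\,dx=0$.
\end{proof}

\subsection{The midpoint estimate}

For $Q\in\Ko$ and $f\in C_c^\infty(\R^n\times\R^n)$ put
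\[
I_Q(f)=\int_{Q^3}f(y-x,z-x)\,\psi_Q(x)^2\psi_Q(y)^2\psi_Q(z)^2\,dx\,dy\,dz .
\]
The following is the central estimate of the paper. Its first step is an infimal convolution bound for a perturbed Gaussian, of the kind used by Maurey \cite{Maurey}.

\begin{proposition}\label{prop:mid}
Let $K,L\in\Ko$, $M=[\sqrt{h_Kh_L}]$ and
\[
D=\frac{\Lambda(K)+\Lambda(L)}2-\Lambda(M).
\]
Let $f\in C_c^\infty(\R^n\times\R^n)$. There are $C,\gamma,T_0>0$, depending only on $K$, $L$ and $f$, such that for all $T\ge T_0$ and $0\le\delta\le T^{-2}$,
\begin{equation}\label{eq:mid}
\delta\,\bigl(I_M(f)-I_L(f)\bigr)^2\le4TD+CT\bigl(\delta^2+e^{-\gamma T}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
All constants below, including those implicit in $O(\cdot)$, depend only on $K$, $L$ and $f$. We take $T_0\ge4$ large. Choose $r>0$ with $rB\subset K\cap L$; then also $rB\subset M$. Choose $\gamma>0$ so small that Lemma \ref{lem:loops} holds with rate $4\gamma$ for each of $K$, $L$ and $M$. Put
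\[
\eta=\delta^2+e^{-\gamma T}.
\]
We fix $T$ and $\delta$, and let $m$ be large.

\smallskip
\emph{Step 1: the weights.} For a loop $x$ put
\[
\tilde f(x)=f(x_{m/3}-x_0,\ x_{2m/3}-x_0),\qquad F=\tilde f-\E_{L,T}\tilde f .
\]
We work in the space $\R^d$, $d=2nm$, of pairs of loops $X=(x,x')$. Put
\[
\mathcal W(X)=W(x)+W(x'),\qquad G(X)=F(x)F(x').
\]
Let $\pi:\R^d\to\R^{4n}$ be the linear map that lists the four differences appearing in $\tilde f(x)$ and $\tilde f(x')$. Then $G=g\circ\pi$, where $g$ and its first and second derivatives are bounded by a constant $C_1$. By the Cauchy--Schwarz inequality,
\[
|x_{m/3}-x_0|^2+|x_{2m/3}-x_0|^2\le\Bigl(\frac m3+\frac{2m}3\Bigr)\sum_j|x_{j+1}-x_j|^2,
\]
and hence
\begin{equation}\label{eq:pi}
|\pi X|^2\le4T\,\mathcal W(X).
\end{equation}
Define
\[
V_0=\mathcal W,\qquad V_1=\mathcal W+\delta G,\qquad V=\mathcal W+\frac\delta2G-\frac14C_1^2\delta^2T .
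\]
By \eqref{eq:pi}, the second derivative of $V_1$ in a direction $U$ is at least $(2-4C_1\delta T)\mathcal W(U)$. Since $\delta T\le1/T_0$, the function $V_1$ is convex when $T_0$ is large.

To check \eqref{eq:PL}, write the two points as $X-U$ and $X+U$. As $\mathcal W$ is a quadratic form, \eqref{eq:pi} gives
\begin{align*}
\frac{V_0(X-U)+V_1(X+U)}2&=\mathcal W(X)+\mathcal W(U)+\frac\delta2G(X+U)\\
&\ge\mathcal W(X)+\frac\delta2G(X)+\mathcal W(U)-C_1\delta\sqrt{T\,\mathcal W(U)}\\
&\ge V(X).
\end{align*}

\smallskip
\emph{Step 2: the barycenters.} We will apply Lemma \ref{lem:weights} with $A_0=K^{2m}$, $A_1=L^{2m}$ and
\[
\ip{\zeta_0}{X}=T\ip{\xi_K}{\bar x+\bar x'},\qquad \ip{\zeta_1}{X}=T\ip{\xi_L}{\bar x+\bar x'} .
\]
Each of the barycenters $b_0,b_1\in\R^d$ consists of $2m$ blocks in $\R^n$. We claim that all these blocks have norm at most $C_2\eta$ when $m$ is large.

For $b_0$ this is Lemma \ref{lem:loops}(c). For $b_1$, let $\E$ denote the expectation over two independent loops, each with the law defining $\E_{L,T}$. The block of $b_1$ corresponding to $x_j$ is $\E[x_je^{-\delta G}]/\E[e^{-\delta G}]$. Since $\E_{L,T}F=0$, independence gives
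\[
\E G=0,\qquad \E[x_jG]=\E_{L,T}[x_jF]\cdot\E_{L,T}[F]=0 .
\]
The first identity and Jensen's inequality yield
\begin{equation}\label{eq:jensen}
\E e^{-\delta G}\ge1 .
\end{equation}
The second yields $\E[x_je^{-\delta G}]=\E_{L,T}\,x_j+O(\delta^2)$, uniformly in $j$ and $m$. The claim for this block now follows from Lemma \ref{lem:loops}(c). The blocks corresponding to $x'_j$ are treated in the same way.

\smallskip
\emph{Step 3: the domain of integration.} If $|v|\le C_2\eta$, then $h_{K-v}\le(1+C_2\eta/r)h_K$, and the same holds for $L$. Test the inequalities defining the body $A$ of Lemma \ref{lem:weights} on vectors supported in a single block. This gives $A\subset((1+C_2\eta/r)M)^{2m}$. Since $rB\subset M$, it follows that
\[
A+b\subset(\kappa M)^{2m},\qquad \kappa=1+2C_2\eta/r .
\]
The number $\kappa$ does not depend on $m$, and $\kappa\le2$ when $T_0$ is large. We define $\zeta$ by
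\[
\ip{\zeta}{X}=T\ip{\xi_{\kappa M}}{\bar x+\bar x'}.
\]
By Step 2 and \eqref{eq:scaling}, the numbers $\ip{\zeta_0}{b_0}$, $\ip{\zeta_1}{b_1}$ and $\ip{\zeta}{b}$ are all $O(T\eta)$.

\smallskip
\emph{Step 4: conclusion.} Apply Lemma \ref{lem:weights}, enlarge $A+b$ to $(\kappa M)^{2m}$, and multiply both sides by $(m/4\pi T)^{nm}$. Using \eqref{eq:jensen}, we obtain
\[
e^{CT\eta}\,Z_m(\kappa M,T)^2\;\E'e^{-\delta G/2}\ge Z_m(K,T)\,Z_m(L,T),
\]
where $\E'$ is the expectation over two independent loops, each with the law defining $\E_{\kappa M,T}$. Since $G$ is bounded,
\[
\log\E'e^{-\delta G/2}\le-\frac\delta2\,\E'G+C\delta^2=-\frac\delta2\,(\E_{\kappa M,T}F)^2+C\delta^2 .
\]

Now let $m\to\infty$. We have $T/\kappa^2\ge T/4\ge1$ and $\kappa-1=O(\eta)$, and $f$ is Lipschitz. Hence \eqref{eq:loopscaling} and Lemma \ref{lem:loops} give
\begin{align*}
\lim_m\E_{\kappa M,T}F&=I_M(f)-I_L(f)+O(\eta),\\
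\lim_m\log Z_m(\kappa M,T)&=-T\Lambda(M)+O(T\eta).
\end{align*}
Together with Lemma \ref{lem:loops}(a) for $K$ and $L$, this yields
\[
CT\eta-2T\Lambda(M)-\frac\delta2\bigl(I_M(f)-I_L(f)\bigr)^2\ge-T\Lambda(K)-T\Lambda(L),
\]
which is \eqref{eq:mid}.
\end{proof}

\subsection{Proof of convexity in Theorem \ref{thm:convex}}

Take $\delta=0$ in \eqref{eq:mid}, divide by $T$ and let $T\to\infty$. We get $D\ge0$, that is,
\[
\Lambda(M)\le\frac{\Lambda(K)+\Lambda(L)}2 .
\]
Replacing $(K,L)$ by $(aK,a^{-1}L)$ does not change $M$. Choosing $a>0$ with $\Lambda(aK)=\Lambda(a^{-1}L)$, we conclude that
\begin{equation}\label{eq:geomean}
\Lambda(M)\le\sqrt{\Lambda(K)\Lambda(L)} .
\end{equation}

Given $g_0,g_1\in C(\Sph)$, let $K=[e^{g_0}]$ and $L=[e^{g_1}]$. Then $h_K\le e^{g_0}$ and $h_L\le e^{g_1}$, so $M\subset[e^{(g_0+g_1)/2}]$. By monotonicity and \eqref{eq:geomean}, the functional $\Phi$ is midpoint convex. Being continuous, it is convex. \qed

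\subsection{The equality case}

We need a version of Kotlarski's lemma \cite{Kotlarski}.

\begin{lemma}\label{lem:kotlarski}
Let $X,Y,Z$ be independent random vectors in $\R^n$ with a common compactly supported law of mean zero. Then this law is determined by the law of $(Y-X,Z-X)$.
\end{lemma}

\begin{proof}
Let $\chi_1,\chi_2$ be the characteristic functions of two such laws that give the same law of $(Y-X,Z-X)$. Then $\chi_i(s)\chi_i(t)\chi_i(-s-t)$ does not depend on $i$. Near the origin, the smooth function $\ell=\log(\chi_1/\chi_2)$ with $\ell(0)=0$ therefore satisfies
\[
\ell(s)+\ell(t)+\ell(-s-t)=0 .
\]
Differentiating in $s$ at $s=0$ gives $\nabla\ell(-t)=\nabla\ell(0)$. The right side vanishes because both means are zero. Thus $\chi_1=\chi_2$ near the origin. Both functions are real analytic, so they agree everywhere.
\end{proof}

Suppose now that the function \eqref{eq:phi} is affine. Then equality holds in \eqref{eq:geomean}. After replacing $(K,L)$ by $(aK,a^{-1}L)$ as above, we may assume that $\Lambda(K)=\Lambda(L)=\Lambda(M)$, so that $D=0$. With $\delta=T^{-2}$, inequality \eqref{eq:mid} becomes
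\[
\bigl(I_M(f)-I_L(f)\bigr)^2\le C\bigl(T^{-1}+T^3e^{-\gamma T}\bigr).
\]
Letting $T\to\infty$ gives $I_M(f)=I_L(f)$. Exchanging the roles of $K$ and $L$ gives $I_M(f)=I_K(f)$.

Thus $I_K(f)=I_L(f)$ for every $f\in C_c^\infty(\R^n\times\R^n)$. The probability measures $\psi_K^2\,dx$ and $\psi_L^2\,dx$ have mean zero, so they coincide by Lemma \ref{lem:kotlarski}. Their supports are $K$ and $L$, hence $K=L$. The original bodies are therefore dilates, and the proof of Theorem \ref{thm:convex} is complete. \qed

\section{Minkowski problems}

\subsection{The logarithmic Minkowski inequality}

Let $K\in\Ko$. Since $K$ is convex, $\psi_K\in H^2(\intt K)$ by \cite[Theorem 3.2.1.2]{Grisvard}. Hence $\nabla\psi_K$ has a trace in $L^2(\partial K)$. As $\psi_K$ vanishes on $\partial K$, this trace is parallel to the outer unit normal $\nu$ almost everywhere. The measure $\mu_K$ is defined by
\[
\int_{\Sph}g\,d\mu_K=\int_{\partial K}g(\nu)\,|\nabla\psi_K|^2\,d\mathcal H^{n-1},\qquad g\in C(\Sph).
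\]
It satisfies $\mu_{aK}=a^{-3}\mu_K$ for $a>0$, and it is the first variation of $\Lambda$.

\begin{proposition}\label{prop:variation}
For $K\in\Ko$ we have
\begin{equation}\label{eq:moments}
\int h_K\,d\mu_K=2\Lambda(K),\qquad \int\theta\,d\mu_K(\theta)=-\xi_K .
\end{equation}
Moreover, for every $g\in C(\Sph)$,
\begin{equation}\label{eq:variation}
\frac d{ds}\Big|_{s=0}\Lambda([h_Ke^{sg}])=-\int g\,h_K\,d\mu_K .
\end{equation}
\end{proposition}

The corresponding variational formula for $\lambda_1$ is due to Jerison \cite{Jerison}. By \eqref{eq:moments},
\[
\omega_K=\frac{h_K\,\mu_K}{2\Lambda(K)}
\]
is a probability measure. If $K$ is spectrally centered, it is the normalized cone eigenvalue measure.

\begin{theorem}\label{thm:logmink}
For all $K,L\in\Ko$,
\begin{equation}\label{eq:logmink}
\int\log\frac{h_L}{h_K}\,d\omega_K\ge\frac12\log\frac{\Lambda(K)}{\Lambda(L)},
\end{equation}
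with equality if and only if $K$ and $L$ are dilates. In particular, for spectrally centered $K$ and $L$ this holds with $\lambda_1$ in place of $\Lambda$.
\end{theorem}

\subsection{Invariant measures}

When the given measure has enough symmetry, the field $\xi_K$ vanishes, and Theorem \ref{thm:minkowski} also gives existence for the ordinary eigenvalue.

\begin{corollary}\label{cor:group}
Let $\Gamma\subset\mathrm O(n)$ be a group that fixes no nonzero vector, and let $p\ge0$. Let $\sigma$ be a finite $\Gamma$-invariant measure on $\Sph$ that is not concentrated on a great subsphere. Then there is exactly one $\Gamma$-invariant convex body $K$ for which $\sigma$ is the product of $h_K^{1-p}$ and Jerison's measure.
\end{corollary}

\begin{proof}
The vector $\int\theta\,d\sigma$ is fixed by $\Gamma$, so it is zero. If $\sigma$ were concentrated on a closed hemisphere, it would therefore be concentrated on its boundary, which is excluded. Let $K$ be the body given by Theorem \ref{thm:minkowski}. By uniqueness it is $\Gamma$-invariant. Every $\Gamma$-invariant convex body is spectrally centered, because its spectral center is fixed by $\Gamma$. Hence $\mu_K$ is Jerison's measure, and uniqueness follows from Corollary \ref{cor:unique}.
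\end{proof}

For $\Gamma=\{\pm I\}$ and $p=0$ this is the result of \cite{LLS}. The corollary applies equally to the symmetry group of a regular simplex, and to any nontrivial group of rotations of the plane.

\subsection{Proofs}

\subsubsection{The first variation}

\begin{proof}[Proof of Proposition \ref{prop:variation}]
Write $\psi,\xi,\Lambda$ for $\psi_K,\xi_K,\Lambda(K)$, and put
\[
e=|\nabla\psi|^2+(\ip{\xi}{x}-\Lambda)\psi^2 .
\]
Let $Y$ be a smooth vector field on $\R^n$. Apply the divergence theorem to the field $2\ip{Y}{\nabla\psi}\nabla\psi-eY$, which is of class $W^{1,1}$. Using \eqref{eq:EL}, we obtain the Rellich identity
\begin{equation}\label{eq:rellich}
\int_{\partial K}|\nabla\psi|^2\ip{Y}{\nu}\,d\mathcal H^{n-1}
=\int_K\Bigl(2\ip{DY\,\nabla\psi}{\nabla\psi}-e\dv Y-\ip{\xi}{Y}\psi^2\Bigr)dx .
\end{equation}
We have $\int_Ke=0$ and $\int_Kx\,\psi^2=0$. Taking $Y(x)=x$, and then $Y$ constant, gives \eqref{eq:moments}.

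Put $K_s=[h_Ke^{sg}]$. By Theorem \ref{thm:convex}, the function $s\mapsto\Lambda(K_s)$ is convex. It thus has one-sided derivatives at $0$, and the left one does not exceed the right one. So it suffices to prove that
\begin{equation}\label{eq:onesided}
\limsup_{s\downarrow0}\frac{\Lambda(K_s)-\Lambda}s\le-\int g\,h_K\,d\mu_K ,
\end{equation}
and to apply this to both $g$ and $-g$.

We first note that $\xi_s:=\xi_{K_s}$ tends to $\xi$ as $s\to0$. Indeed, $\xi_s$ is bounded by Lemma \ref{lem:dual}(c). The body $K_s$ lies between the dilates $e^{\pm|s|\|g\|_\infty}K$, and $\lambda(K,\cdot)$ is continuous. By \eqref{eq:scaling}, every limit point $\xi'$ of $\xi_s$ satisfies $\lambda(K,\xi')=\lim\Lambda(K_s)=\Lambda$. Hence $\xi'=\xi$ by Lemma \ref{lem:dual}(a).

For $x\in\partial K$, let $g_*(x)$ be the minimum of $g$ over the outer unit normals at $x$. The function $g_*$ is bounded and lower semicontinuous, and it equals $g(\nu(x))$ almost everywhere. Let $\chi\in C_c^\infty(\R^n)$ satisfy $\chi<g_*$ on $\partial K$, and put $Y(x)=\chi(x)x$. We claim that for small $s>0$,
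\begin{equation}\label{eq:inclusion}
(\mathrm{id}+sY)(K)\subset K_s .
\end{equation}
For small $s$ the map $\mathrm{id}+sY$ is a diffeomorphism, and $K_s$ is convex. So it is enough to check that
\[
(1+s\chi(x))\ip{x}{\theta}\le h_K(\theta)e^{sg(\theta)}\qquad\text{for all }x\in\partial K,\ \theta\in\Sph .
\]
If $\chi(x)<g(\theta)$, this is clear once $s\|\chi\|_\infty<1$. The remaining pairs $(x,\theta)$ form a compact set on which $\theta$ is never an outer normal at $x$. On that set $\ip{x}{\theta}\le(1-\varepsilon)h_K(\theta)$ for some $\varepsilon>0$, so the inequality holds for small $s$. This proves \eqref{eq:inclusion}.

Let $u_s$ be the function $\psi\circ(\mathrm{id}+sY)^{-1}$, normalized in $L^2$. By \eqref{eq:inclusion} it belongs to $H^1_0(\intt K_s)$. A change of variables and \eqref{eq:rellich} give
\[
\int\bigl(|\nabla u_s|^2+\ip{\xi}{x}u_s^2\bigr)\,dx=\Lambda-s\int_{\partial K}|\nabla\psi|^2\ip{Y}{\nu}\,d\mathcal H^{n-1}+O(s^2),
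\]
and also $\int x\,u_s^2\,dx=O(s)$. Use $u_s$ as a test function for $\lambda(K_s,\xi_s)=\Lambda(K_s)$. Replacing $\xi$ by $\xi_s$ changes the left side by $o(s)$, and therefore
\[
\limsup_{s\downarrow0}\frac{\Lambda(K_s)-\Lambda}s\le-\int_{\partial K}\chi\,h_K(\nu)\,|\nabla\psi|^2\,d\mathcal H^{n-1}.
\]
Since $g_*$ is bounded and lower semicontinuous, it is the pointwise limit on $\partial K$ of a uniformly bounded sequence of such functions $\chi$. Dominated convergence now gives \eqref{eq:onesided}.
\end{proof}

\subsubsection{The logarithmic Minkowski inequality}

\begin{proof}[Proof of Theorem \ref{thm:logmink}]
Let $\varphi$ be the convex function \eqref{eq:phi}. By \eqref{eq:variation},
\[
\varphi'(0)=-2\int\log\frac{h_L}{h_K}\,d\omega_K .
\]
Thus \eqref{eq:logmink} is the inequality $\varphi'(0)\le\varphi(1)-\varphi(0)$. Equality holds exactly when $\varphi$ is affine on $[0,1]$. By Theorem \ref{thm:convex} and \eqref{eq:scaling}, this happens exactly when $K$ and $L$ are dilates.
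\end{proof}

\subsubsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:minkowski}]
The last assertion follows from \eqref{eq:moments} and Lemma \ref{lem:dual}(b).

\smallskip
\emph{Necessity.} Suppose that $\mu_K$ is concentrated on $\{\theta:\ip{\theta}{v}\le0\}$ for some $v\in\Sph$. Let $L=K+[0,v]$. Then $h_L=h_K$ holds $\mu_K$-almost everywhere, so \eqref{eq:logmink} gives $\Lambda(L)\ge\Lambda(K)$. Since $K\subset L$, we have $\Lambda(L)=\Lambda(K)$, and equality holds in \eqref{eq:logmink}. Hence $L$ is a dilate of $K$ with the same value of $\Lambda$. So $L=K$, which is absurd.

\smallskip
\emph{Uniqueness.} Suppose that $h_K^{1-p}\mu_K=h_L^{1-p}\mu_L=\sigma$. If $p=0$, comparing total masses gives $\Lambda(K)=\Lambda(L)$, and so $\omega_K=\omega_L$. Inequality \eqref{eq:logmink} for the pairs $(K,L)$ and $(L,K)$ then says that $\int\log(h_L/h_K)\,d\omega_K$ is both nonnegative and nonpositive. So equality holds in \eqref{eq:logmink}.

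If $p>0$, then \eqref{eq:moments}, Jensen's inequality and \eqref{eq:logmink} give
\[
2\Lambda(L)=\int h_L^p\,d\sigma=2\Lambda(K)\int\Bigl(\frac{h_L}{h_K}\Bigr)^pd\omega_K\ge2\Lambda(K)\Bigl(\frac{\Lambda(K)}{\Lambda(L)}\Bigr)^{p/2}.
\]
Hence $\Lambda(L)\ge\Lambda(K)$. By symmetry $\Lambda(L)=\Lambda(K)$, and again equality holds in \eqref{eq:logmink}.

In both cases $K$ and $L$ are dilates with the same value of $\Lambda$, so $K=L$.

\smallskip
\emph{Existence.} We use the variational scheme of \cite{BLYZ13}. Suppose that $\sigma$ is not concentrated on a closed hemisphere, and let $\bar\sigma=\sigma/\sigma(\Sph)$. For a positive function $f\in C(\Sph)$ put
\[
N_p(f)=\frac1p\log\int f^p\,d\bar\sigma\quad(p>0),\qquad N_0(f)=\int\log f\,d\bar\sigma .
\]
Then $N_p\ge N_0$. The functional
\[
J(K)=N_p(h_K)+\frac12\log\Lambda(K)
\]
is continuous on $\Ko$ and invariant under dilations. Take a minimizing sequence $K_i$ with $\min h_{K_i}=1$. By Lemma \ref{lem:dual}(c) we have $\Lambda(K_i)\ge1/4$, so $N_0(h_{K_i})$ is bounded from above.

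We claim that the bodies $K_i$ are uniformly bounded. Otherwise, along a subsequence there are points $R_iv_i\in K_i$ with $R_i\to\infty$ and $v_i\to v\in\Sph$. Then $h_{K_i}\to\infty$ on the open hemisphere $\{\ip{\theta}{v}>0\}$, which has positive measure, while $\log h_{K_i}\ge0$ everywhere. Fatou's lemma gives $N_0(h_{K_i})\to\infty$, a contradiction. By the Blaschke selection theorem, a subsequence converges to a body $K\supset B$, and $K$ minimizes $J$.

Let $g\in C(\Sph)$. The support function of $[h_Ke^{sg}]$ is at most $h_Ke^{sg}$, so
\[
N_p(h_Ke^{sg})+\frac12\log\Lambda([h_Ke^{sg}])\ge J([h_Ke^{sg}])\ge J(K),
\]
with equality at $s=0$. Differentiating at $s=0$ with the help of \eqref{eq:variation}, we find
\[
\frac{\int g\,h_K^p\,d\sigma}{\int h_K^p\,d\sigma}=\int g\,d\omega_K .
\]
Since $g$ is arbitrary, $h_K^{1-p}\mu_K$ is a positive multiple of $\sigma$. This measure is homogeneous of degree $-2-p\ne0$ in $K$, so a suitable dilate of $K$ is a solution.
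\end{proof}

Corollary \ref{cor:unique} is the uniqueness assertion of Theorem \ref{thm:minkowski} for bodies with $\xi_K=0$.

\section{Discussion and open questions}

\subsection{Prescribing the cone eigenvalue measure}

For the ordinary eigenvalue, our results give uniqueness among spectrally centered bodies. They do not address uniqueness for other positions of the origin, and they decide existence only implicitly. Namely, a measure $\sigma$ is the cone eigenvalue measure of a spectrally centered body if and only if the solution $K$ of $h_K\mu_K=\sigma$ exists and satisfies
\[
\int\frac{\theta}{h_K(\theta)}\,d\sigma(\theta)=0 .
\]

\begin{question}
Can the cone eigenvalue measures of spectrally centered bodies be characterized directly in terms of $\sigma$?
\end{question}

\subsection{Torsional rigidity}

Let $w_K$ solve $-\Delta w_K=1$ in $\intt K$ with zero boundary values. For symmetric bodies, the logarithmic Brunn--Minkowski inequality for the torsional rigidity $\int_Kw_K$ was proved in \cite{LLS}. This functional is an integral over Brownian paths with free endpoints and of all durations. The mean position of such a path depends on the time and on the duration, so Lemma \ref{lem:loops}(c) has no analogue.

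\begin{question}
Does the logarithmic Brunn--Minkowski inequality for the torsional rigidity hold for all convex bodies with $\int_Kx\,w_K\,dx=0$?
\end{question}

\subsection{Stability}

Proposition \ref{prop:mid} bounds a weak distance between the ground states in terms of the deficit. However, its constants depend on the bodies through their size and their spectral gaps.

\begin{question}
Suppose that $\Lambda(K)=\Lambda(L)=1$ and $B/R\subset K,L\subset RB$. What is the optimal bound, for fixed $n$ and $R$, on the Hausdorff distance between $K$ and $L$ in terms of $1-\Lambda([\sqrt{h_Kh_L}])$?
\end{question}

\end{document}
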